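\documentclass{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\relu}{\operatorname{relu}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{A Short Proof of the Landscape Theorem for\\ Phase Retrieval Under a Generative Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hand, Leong and Voroninski proved that the least squares objective for phase retrieval under a random ReLU generative prior has a descent direction at every point outside two small balls. Their proof and its later refinements rest on uniform concentration for random matrices that depend discontinuously on the latent code. We give a short, self-contained proof in which no such matrices are needed. It has two ingredients. First, the phaseless measurements are treated as one more layer of the network. Every activation is then convex and nonnegative, so the necessary derivative estimates follow from ordinary concentration of inner products. Second, a direction is followed through the network by just two of its components: each layer nearly preserves one and multiplies the other by an explicit factor. We recover the theorem in full, including arbitrary dependence between the layers, and also its deterministic version. The only probabilistic tools are Bernstein's inequality, a net of the sphere, and the bound on the norm of a Gaussian matrix.
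\end{abstract}

\section{Introduction}

In phase retrieval one observes $|Ay_0|$, the entrywise absolute value of $Ay_0$ for a known matrix $A\in\R^{m\times n}$, and seeks the signal $y_0\in\R^n$. A generative prior is the assumption that $y_0=G(x_0)$ for a known network $G$ and an unknown latent code $x_0\in\R^k$. The networks considered here are
\[
G(x):=\relu(W_d\cdots\relu(W_2\relu(W_1x))\cdots),\qquad W_i\in\R^{n_i\times n_{i-1}},
\]
where $k=n_0<n_1<\dots<n_d=n$ and $\relu(t)=\max(t,0)$ is applied to each entry. To find $x_0$, Hand, Leong and Voroninski \cite{HLV} proposed minimizing
\begin{equation}\label{objective}
f(x):=\frac12\big\||AG(x)|-|AG(x_0)|\big\|^2 .
\end{equation}
This function is neither convex nor smooth. The main theorem of \cite{HLV} says that its landscape is nevertheless simple.

\paragraph{Our contribution.} We give a short proof of that theorem, which reads informally as follows.

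\begin{thm}[Informal]
Let the weights and measurements be Gaussian, let each layer be sufficiently wider than the one before, and let $m$ be a sufficiently large multiple of $k\log(n_1\cdots n_d)$. With high probability, for every $x_0\neq0$, the objective $f$ has a descent direction everywhere outside small balls about $x_0$ and $-\rho_dx_0$, and every direction at the origin is a descent direction. The number $\rho_d$ is positive and tends to $1$ with the depth.
\end{thm}

The proof starts from the following observation. If $\phi(u)$ is $\relu(Wu)$ or $|Wu|$, then $\ip{\phi(u)}{\phi(w)}$ is a nonnegative combination of convex functions of $u$. Its one-sided derivatives are therefore trapped between difference quotients, and they concentrate uniformly as soon as its values do. The values are Lipschitz in $u$ and $w$, so a plain net argument controls them. Although $f$ is not convex, this estimate, applied one layer at a time, is all that we need. A single probabilistic lemma thus serves for both the weights and the measurements. The deterministic part reduces to two scalar recursions, which hold at smooth and nonsmooth points alike.

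\paragraph{Prior methodologies for landscape analysis.} Hand and Voroninski \cite{HV} proved the corresponding theorem for linear measurements. They introduced the Weight Distribution Condition (WDC), a uniform estimate for the discontinuous matrices $W^\top\diag(Wu>0)\diag(Ww>0)W$, and verified it by smoothing the indicators from above and below. The proof in \cite{HLV} imports this result together with several multilayer estimates from \cite{HV}. It adds a Range Restricted Concentration Property (RRCP) for $A$, which is verified by counting the sign patterns of $A$ and applying a theorem on random hyperplane tessellations. It then approximates $\nabla f$ by an explicit sum of products over the layers, and locates the near-zeros of that expression by perturbation estimates.

Later work strengthens the conclusions within the same framework. The journal version \cite{HLV2} uses both conditions to prove convergence of a subgradient method, a question we do not address. Daskalakis, Rohatgi and Zampetakis \cite{DRZ} obtain the WDC without a logarithmic factor in the expansion, through a concentration theorem for pseudo-Lipschitz functions. Cocola \cite{Cocola} restricts the WDC to the range of the network, which permits contractive layers when the layers are independent, and also saves a factor $d$ in the number of measurements. Our hypotheses omit the same logarithm and the same factor $d$; these improvements are not new. Our expansion factor is of order $\epsilon^{-4}\log(1/\epsilon)$ for accuracy $\epsilon$. This is polynomial, as in \cite{HLV}, but larger than the $\epsilon^{-2}\log(1/\epsilon)$ of \cite{DRZ}.

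\paragraph{Related work.} Several ideas below come from elsewhere. From \cite{HV,HLV} we keep the plan of comparing the gradient with a continuous vector field under a deterministic condition. The $O(1/i)$ decay of the angle at layer $i$, and its use to bound a product over the layers, are due to \cite{HV}; we include a direct proof of the version we need. The function $\kappa$ below is the arc-cosine kernel of Cho and Saul \cite{CS}, and describing a deep network by composing such kernels is standard \cite{CS,DFS}. The union bound over the linear pieces of $G$ is that of Bora, Jalal, Price and Dimakis \cite{BJPD}. That convergence of convex functions controls their derivatives is classical \cite[Sections 24--25]{Rock}. Davis, Drusvyatskiy and Paquette \cite{DDP} used a quantitative form of this principle for a weakly convex phase retrieval objective with no prior. We are not aware of an earlier use of it, layer by layer, in place of the WDC and RRCP.

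\subsection{Notation}

We use $\|\cdot\|$ for the Euclidean and spectral norms, $\B(x,r)$ for a closed ball, and $\hat u$ for $u/\|u\|$. The $d$-fold composition of a function $g$ is $g^{\circ d}$. The symbol $O_1(t)$ stands for a number of absolute value at most $t$, and $O(t)$ for one of absolute value at most a universal constant times $t$. The one-sided derivative of a map $F$ is $D_hF(x)=\lim_{t\to0^+}(F(x+th)-F(x))/t$. If $F$ is continuous and piecewise linear, then $F(x+th)=F(x)+tD_hF(x)$ for all small $t\geq0$, so these derivatives obey the chain rule. A \emph{limiting gradient} of $f$ at $x$ is a limit of gradients $\nabla f(z_j)$ at points of differentiability $z_j\to x$. One always exists because $f$ is piecewise quadratic, and $\nabla f(x)$ is one whenever it is defined.

\section{Main Theoretical Analysis}

In the following statements $K_1,K_2,K_3\geq1$ are universal constants.

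\begin{thm}\label{main}
Let $d\geq2$ and $0<\epsilon\leq 1/(K_1d^5)$, and set $c=K_3\epsilon^{-4}\log(2/\epsilon)$ and $\gamma=\epsilon^4/K_3$. Let each $W_i$ have i.i.d.\ $\N(0,1/n_i)$ entries, with arbitrary dependence between layers. Let $A$ have i.i.d.\ $\N(0,1/m)$ entries and be independent of $(W_1,\dots,W_d)$. Assume that $m\geq ck\log(n_1\cdots n_d)$ and that $n_i\geq cn_{i-1}$ for all $i$. Then, with probability at least $1-4\sum_{i=1}^de^{-\gamma n_i}-4e^{-\gamma m}$, for all nonzero $x,x_0\in\R^k$ and every limiting gradient $v_{x,x_0}$ of $f$ at $x$,
\begin{align}
D_{-v_{x,x_0}}f(x)&<0\quad\text{if }x\notin\B\big(x_0,K_2d^5\epsilon\|x_0\|\big)\cup\B\big(-\rho_dx_0,K_2\sqrt{d^5\epsilon}\,\|x_0\|\big),\label{descent}\\
D_xf(0)&<0.\label{origin}
\end{align}
The number $\rho_d\in[2/\pi,1]$ depends only on $d$, and $\rho_d\to1$ as $d\to\infty$.
\end{thm}

\paragraph{Remark.} This contains Theorem 2 of \cite{HLV}. That theorem assumes $K_1d^8\epsilon^{1/4}\leq1$, $m\geq cdk\log(n_1\cdots n_d)$ and $n_i\geq cn_{i-1}\log n_{i-1}$, with $c$ and $\gamma^{-1}$ polynomial in $\epsilon^{-1}$. Its balls have radii $K_2d^3\epsilon^{1/4}\|x_0\|$ and $K_2d^{14}\epsilon^{1/4}\|x_0\|$, and its failure probability is $\sum_i\tilde cn_ie^{-\gamma n_{i-1}}+\tilde\gamma m^{4k}e^{-Cm}$. Take its $c$ to be twice ours, $\tilde c=\tilde\gamma=4$ and $C=\gamma$. For $k\geq2$ its hypotheses imply ours, and its radii and failure probability are at least ours. For $k=1$ its failure probability exceeds $1$, so there is nothing to prove. The independence of $A$ from the weights is explicit in \cite{HV}. In \cite{HLV} it is tacit, and is used in the union bound over subspaces determined by the weights.

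\paragraph{Layers and their kernels.} We rescale the layers of $G$ and append the measurements as a last layer:
\[
\phi_i(u):=\sqrt2\,\relu(W_iu)\quad(1\leq i\leq d),\qquad \phi_{d+1}(u):=|Au|.
\]
With $F_i:=\phi_i\circ\dots\circ\phi_1$ and $F_0(x):=x$, we have $2^df(x)=\frac12\|F_{d+1}(x)-F_{d+1}(x_0)\|^2$.

Let $X,Y$ be jointly Gaussian standard variables with correlation $s=\cos\theta$, where $\theta\in[0,\pi]$. Polar coordinates and the identity $2\relu(t)=|t|+t$ give
\begin{align*}
\kappa(s)&:=2\E[\relu(X)\relu(Y)]=\frac2\pi\int_\theta^\pi\sin t\,\sin(t-\theta)\,dt=\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi},\\
\lambda(s)&:=\E|XY|=2\kappa(s)-s.
\end{align*}
Consequently
\begin{equation}\label{derivs}
\kappa'(s)=1-\frac\theta\pi,\qquad\lambda'(s)=1-\frac{2\theta}\pi,\qquad\kappa(s)-\kappa(-s)=s.
\end{equation}
Both functions are $C^1$ and $1$-Lipschitz on $[-1,1]$, and both equal $1$ at $s=1$. The function $\kappa$ increases from $0$ to $1$, while $2/\pi\leq\lambda\leq1$. Put $\psi_i:=\kappa$ for $i\leq d$ and $\psi_{d+1}:=\lambda$. For $u,w\neq0$ and $s=\ip{\hat u}{\hat w}$, the kernel of layer $i$ and its gradient in $u$ are
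\begin{equation}\label{kernel}
\K_i(u,w):=\|u\|\|w\|\psi_i(s),\qquad
\nabla\K_i(u,w)=\|w\|\big(\psi_i(s)\,\hat u+\psi_i'(s)\,(\hat w-s\hat u)\big).
\end{equation}
For a Gaussian layer, $\K_i(u,w)=\E\ip{\phi_i(u)}{\phi_i(w)}$.

\paragraph{Kernel Gradient Condition.} Consider triples $(u,w,h)$ of vectors in $\R^{n_{i-1}}$ with $u,w\neq0$. For a layer $i\leq d$ we call all of them \emph{admissible}. For layer $d+1$ the admissible ones are those of the form $(G(x),G(y),D_zG(x))$ with $x,y,z\in\R^k$. The pair $(G,A)$ satisfies the \emph{Kernel Gradient Condition} (KGC) with constant $\epsilon$ if, for every $i\leq d+1$ and every admissible triple,
\begin{equation}\label{KGC}
\ip{D_h\phi_i(u)}{\phi_i(w)}=\ip{h}{\nabla\K_i(u,w)}+O_1(\epsilon\|h\|\|w\|).
\end{equation}
This one condition suffices for the deterministic result.

\begin{thm}\label{det}
Let $d\geq2$ and $0<\epsilon\leq1/(K_1d^5)$. If $(G,A)$ satisfies the KGC with constant $\epsilon$, then \eqref{descent} and \eqref{origin} hold for all nonzero $x,x_0$ and every limiting gradient $v_{x,x_0}$, with $\rho_d$ as in Theorem \ref{main}.
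\end{thm}

\subsection{Proof sketch for Theorem \ref{main}}

For nonzero $x,x_0$ and $0\leq i\leq d+1$, let $\theta_i$ be the angle between $F_i(x)$ and $F_i(x_0)$, and let $s_i:=\cos\theta_i$. These are the actual angles in the network; Lemma \ref{network} shows that they are well defined. Set
\begin{equation}\label{pdef}
P:=\prod_{i=1}^{d+1}\psi_i'(s_{i-1}),\qquad
p_{x,x_0}:=\big(\|x\|-s_{d+1}\|x_0\|\big)\,\hat x-P\|x_0\|\,(\hat x_0-s_0\hat x),
\end{equation}
and define\footnote{If $\cos\breve\theta_d=\kappa^{\circ d}(-1)$, then $\rho_d=\frac2\pi\sin\breve\theta_d+(1-\frac2\pi\breve\theta_d)\cos\breve\theta_d$. This is the value given by the derivation that opens Section 5.2 of \cite{HLV}. The formula printed in Proposition 1 there has the opposite sign on the first term, apparently a misprint. The theorem itself asks only that $\rho_d>0$ and $\rho_d\to1$.}
\[
\Psi:=\lambda\circ\kappa^{\circ d},\qquad\rho_d:=\Psi(-1)\in[2/\pi,1].
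\]
The argument has three steps.
\begin{itemize}
\item Under the KGC, layer $i$ nearly preserves the radial component of a direction and multiplies its angular component by $\psi_i'(s_{i-1})$. Hence $2^dD_hf(x)\approx\ip{p_{x,x_0}}{h}$ for every $h$ (Section \ref{sec:det}).
\item The two terms of $p_{x,x_0}$ are orthogonal. The second is small only if $s_0\approx\pm1$, and the first only if $\|x\|\approx\Psi(s_0)\|x_0\|$. This leaves $x\approx x_0$ and $x\approx-\rho_dx_0$ (Section \ref{sec:zeros}).
\item Gaussian matrices satisfy the KGC, by convexity (Section \ref{sec:gauss}).
\end{itemize}
Theorem \ref{main} follows at once from Theorem \ref{det} and Proposition \ref{gauss}, both proved in full in the Appendix.

\section{Appendix}

\subsection{Full proof of Theorem \ref{det}}\label{sec:det}

The proof uses Lemma \ref{network} and Proposition \ref{zeros}, which are established after it. We take $K_1:=\max(4,9K_0)$, where $K_0$ is the constant in Lemma \ref{network}.

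\begin{proof}
By homogeneity, assume $\|x_0\|=1$. Write $p=p_{x,x_0}$ and $E=K_0d\epsilon(1+\|x\|)$. Where $f$ is differentiable, \eqref{approx} says that $\|2^d\nabla f(x)-p\|\leq E$. Both $p$ and $E$ are continuous in $x\neq0$, so $q:=2^dv_{x,x_0}$ satisfies $\|q-p\|\leq E$ at every $x\neq0$. Outside the two balls, Proposition \ref{zeros} gives $\|p\|>3E$, and so $\|q\|>2E$. By \eqref{approx} again,
\[
2^dD_{-q}f(x)\leq-\ip pq+E\|q\|\leq-\|q\|\,(\|q\|-2E)<0.
\]
This proves \eqref{descent}. For $t\geq0$ we have $2^df(tx)=\frac12\|tF_{d+1}(x)-F_{d+1}(x_0)\|^2$. Therefore
\[
2^dD_xf(0)=-s_{d+1}\|F_{d+1}(x)\|\|F_{d+1}(x_0)\|<0,
\]
because \eqref{cosines} gives $s_{d+1}\geq2/\pi-2\epsilon>0$.
\end{proof}

\begin{lem}\label{network}
Assume the KGC with $4d\epsilon\leq1$, and let $x\neq0$ and $\|x_0\|=1$. Then all $F_i(x)$ and $F_i(x_0)$ are nonzero, and for a universal constant $K_0$,
\begin{align}
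s_i&=\psi_i(s_{i-1})+O_1(2\epsilon)&&\text{for }1\leq i\leq d+1,\label{cosines}\\
2^dD_hf(x)&=\ip{p_{x,x_0}}{h}+O_1\big(K_0d\epsilon(1+\|x\|)\|h\|\big)&&\text{for all }h\in\R^k.\label{approx}
\end{align}
\end{lem}

We obtain this by iterating a statement about one layer. To a triple $(u,w,h)$ attach the cosine and the radial and angular components
\[
s:=\ip{\hat u}{\hat w},\qquad a:=\ip h{\hat u},\qquad b:=\ip h{\hat w-s\hat u}.
\]
Note that $|a|,|b|\leq\|h\|$.

\begin{lem}\label{layer}
Assume the KGC with $\epsilon\leq1/2$, and let $(u,w,h)$ be admissible for layer $i$. Put $(u_+,w_+,h_+):=(\phi_i(u),\phi_i(w),D_h\phi_i(u))$. Then $\|u_+\|^2/\|u\|^2$ and $\|w_+\|^2/\|w\|^2$ are $1+O_1(\epsilon)$, and the numbers attached to the new triple satisfy
\[
s_+=\psi_i(s)+O_1(2\epsilon),\qquad a_+=a+O(\epsilon\|h\|),\qquad b_+=\psi_i'(s)\,b+O(\epsilon\|h\|).
\]
If $i\leq d$, then also $\|h_+\|^2\leq(1+2\epsilon)\|h\|^2$.
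\end{lem}

\begin{proof}
Multiplying $u$ or $w$ by a positive number affects neither admissibility nor the claims, so let $\|u\|=\|w\|=1$. Since $D_xG(x)=G(x)$, the triples $(u,u,h)$, $(u,w,u)$, $(u,u,u)$ and $(w,w,w)$ are admissible too. By \eqref{kernel}, the KGC for $(u,w,h)$ and for these four triples reads
\begin{gather*}
\ip{h_+}{w_+}=\psi_i(s)a+\psi_i'(s)b+O_1(\epsilon\|h\|),\qquad\ip{h_+}{u_+}=a+O_1(\epsilon\|h\|),\\
\ip{u_+}{w_+}=\psi_i(s)+O_1(\epsilon),\qquad\|u_+\|^2=1+O_1(\epsilon),\qquad\|w_+\|^2=1+O_1(\epsilon).
\end{gather*}
The estimate for $s_+$ follows from $|s_+-\ip{u_+}{w_+}|=|s_+|\,\big|1-\|u_+\|\|w_+\|\big|\leq\epsilon$. Dividing the first two equations by $\|w_+\|$ and $\|u_+\|$ gives the estimates for $a_+=\ip{h_+}{\hat u_+}$ and $b_+=\ip{h_+}{\hat w_+}-s_+a_+$.

Now let $i\leq d$ and $h\neq0$. Each entry of $h_+$ is either zero or the corresponding entry of $\sqrt2\,W_ih=\phi_i(h)-\phi_i(-h)$. The KGC for $(u,\pm h,h)$ therefore gives
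\[
\|h_+\|^2=\ip{h_+}{\phi_i(h)-\phi_i(-h)}=\ip h{\nabla\K_i(u,h)-\nabla\K_i(u,-h)}+O_1(2\epsilon\|h\|^2).
\]
By \eqref{derivs}, $\K_i(\cdot,h)-\K_i(\cdot,-h)=\ip\cdot h$, so the difference of the gradients is $h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{network}]
Let $\|h\|=1$, put $(u_i,w_i,h_i):=(F_i(x),F_i(x_0),D_hF_i(x))$, and let $s_i,a_i,b_i$ be the attached numbers. By the chain rule, Lemma \ref{layer} applies to these triples in turn; at the last layer the input is $2^{d/2}(G(x),G(x_0),D_hG(x))$, which is admissible. The lemma shows that $u_i,w_i\neq0$, that \eqref{cosines} holds, and that $\|h_i\|^2\leq(1+2\epsilon)^d\leq2$ for $i\leq d$. Since $|\psi_i'|\leq1$, the errors accumulate to
\[
\|u_{d+1}\|=(1+O(d\epsilon))\|x\|,\quad\|w_{d+1}\|=1+O(d\epsilon),\quad a_{d+1}=a_0+O(d\epsilon),\quad b_{d+1}=Pb_0+O(d\epsilon).
\]
Hence
\begin{align*}
2^dD_hf(x)=\ip{h_{d+1}}{u_{d+1}-w_{d+1}}
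&=\|u_{d+1}\|\,a_{d+1}-\|w_{d+1}\|\,(s_{d+1}a_{d+1}+b_{d+1})\\
&=(\|x\|-s_{d+1})\,a_0-Pb_0+O\big(d\epsilon(1+\|x\|)\big),
\end{align*}
which is \eqref{approx}.
\end{proof}

\subsection{Determining where $p_{x,x_0}$ is small}\label{sec:zeros}

\begin{prop}\label{zeros}
Under the hypotheses of Theorem \ref{det}, let $x\neq0$, $\|x_0\|=1$ and $\|p_{x,x_0}\|\leq3K_0d\epsilon(1+\|x\|)$. Then
\[
\|x-x_0\|\leq K_2d^5\epsilon\qquad\text{or}\qquad\|x+\rho_dx_0\|\leq K_2\sqrt{d^5\epsilon}.
\]
Moreover, $\rho_d\to1$ as $d\to\infty$.
\end{prop}

\begin{proof}
The two terms of $p_{x,x_0}$ in \eqref{pdef} are orthogonal, with lengths $\big|\|x\|-s_{d+1}\big|$ and $|P|\sin\theta_0$. Each length is thus at most $3K_0d\epsilon(1+\|x\|)\leq(1+\|x\|)/3$. As $s_{d+1}\leq1$, this forces $\|x\|\leq2$, so both lengths are $O(d\epsilon)$. Since every $\psi_i$ is $1$-Lipschitz, \eqref{cosines} gives $s_{d+1}=\Psi(s_0)+O(d\epsilon)$. We conclude that
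\begin{equation}\label{two}
\|x\|=\Psi(s_0)+O(d\epsilon),\qquad P\sin\theta_0=O(d\epsilon).
\end{equation}

\textbf{The angle:} The vectors $F_1(x)$ and $F_1(x_0)$ have nonnegative entries, so $s_1\geq0$. By \eqref{cosines} and Lemma \ref{angles} below, $\theta_i\leq4\pi/(i+7)$ for $1\leq i\leq d$. In particular $\theta_d\leq4\pi/9$, and \eqref{derivs} yields
\[
P=\Big(1-\frac{2\theta_d}\pi\Big)\prod_{i=0}^{d-1}\Big(1-\frac{\theta_i}\pi\Big)
\geq\frac{\pi-\theta_0}{9\pi}\prod_{i=1}^{d-1}\frac{i+3}{i+7}
=\frac{\pi-\theta_0}{9\pi}\prod_{j=3}^{6}\frac{1+j}{d+j}\geq\frac{\pi-\theta_0}{9\pi d^4}.
\]
So $(\pi-\theta_0)\sin\theta_0=O(d^5\epsilon)$. If $\theta_0\leq\pi/2$, this gives $\theta_0=O(d^5\epsilon)$. Otherwise it gives $\pi-\theta_0=O(\sqrt{d^5\epsilon})$.

\textbf{The distance:} Let $\xi=1$ in the first case and $\xi=-1$ in the second. The function $\Psi$ is $1$-Lipschitz and $|\Psi|\leq1$, so by \eqref{two},
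\[
\|x-\Psi(\xi)\,\xi x_0\|\leq\big|\|x\|-\Psi(s_0)\big|+|s_0-\xi|+\|\hat x-\xi x_0\|\leq O(d\epsilon)+2\angle(x,\xi x_0).
\]
Since $\Psi(1)=1$ and $\Psi(-1)=\rho_d$, this is the required bound.

\textbf{The limit:} Apply Lemma \ref{angles} with $\epsilon=0$ to the sequence $\kappa^{\circ i}(-1)$, whose first term is $0$. It shows that $\kappa^{\circ d}(-1)\to1$, whence $\rho_d\to\lambda(1)=1$.
\end{proof}

\begin{lem}\label{angles}
Let $d\geq2$ and $0\leq4d^3\epsilon\leq1$. Let $s_1,\dots,s_d\in[-1,1]$ satisfy $s_1\geq0$ and $s_{i+1}\geq\kappa(s_i)-2\epsilon$ for $i<d$. Then $s_i\geq\cos\alpha_i$ for all $i\leq d$, where $\alpha_i:=4\pi/(i+7)$.
\end{lem}

\begin{proof}
The case $i=1$ holds because $\alpha_1=\pi/2$. Suppose the claim holds for some $i<d$, and write $\alpha=\alpha_i\in[\pi/d,\pi/2]$. The sine is concave and increasing on $[0,\alpha]$, so
\[
\kappa(\cos\alpha)-\cos\alpha=\frac1\pi\int_0^\alpha t\sin t\,dt\geq\frac{\alpha^2\sin\alpha}{3\pi},\qquad
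\cos\alpha_{i+1}-\cos\alpha\leq(\alpha-\alpha_{i+1})\sin\alpha\leq\frac{\alpha^2\sin\alpha}{4\pi}.
\]
Since $\kappa$ is increasing and $\sin\alpha\geq2\alpha/\pi$,
\[
s_{i+1}-\cos\alpha_{i+1}\geq\frac{\alpha^2\sin\alpha}{12\pi}-2\epsilon\geq\frac\pi{6d^3}-2\epsilon\geq0.\qedhere
\]
\end{proof}

\subsection{Gaussian matrices satisfy the KGC}\label{sec:gauss}

\begin{prop}\label{gauss}
Under the hypotheses of Theorem \ref{main}, the pair $(G,A)$ satisfies the KGC with constant $\epsilon$ with probability at least $1-4\sum_{i=1}^de^{-\gamma n_i}-4e^{-\gamma m}$.
\end{prop}

We use three textbook facts \cite[Lemma 5.2, Corollaries 5.17 and 5.35].
\begin{itemize}
\item For $0<\eta\leq1$, the unit sphere of $\R^\ell$ has an $\eta$-net with at most $(3/\eta)^\ell$ points.
\item (Bernstein's inequality.) For $0<\eta\leq1$, the average of $n$ i.i.d.\ variables of subexponential norm $O(1)$ is within $\eta$ of its mean with probability at least $1-2e^{-c_0\eta^2n}$, where $c_0>0$ is universal.
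\item For $\ell\leq n$, an $n\times\ell$ matrix with i.i.d.\ $\N(0,1/n)$ entries has norm at most $3$ with probability at least $1-2e^{-n/2}$.
\end{itemize}
We first treat one layer on a fixed subspace. In this lemma $n$ is an arbitrary number of rows.

\begin{lem}\label{convex}
There is a universal constant $K$ with the following property. Let $0<\epsilon\leq1$, and let $W$ have $n$ rows and i.i.d.\ $\N(0,1/n)$ entries. Let $\phi(u)$ be $\sqrt2\relu(Wu)$ or $|Wu|$, and let $\psi$ and $\K$ be the corresponding functions in \eqref{kernel}. Fix a subspace $T$ of the domain of $W$ with $\dim T\leq\ell$. If $n\geq K\epsilon^{-4}\log(2/\epsilon)\,\ell$, then with probability at least $1-4e^{-\epsilon^4n/K}$ the estimate \eqref{KGC} holds for all $u,w,h\in T$ with $u,w\neq0$.
\end{lem}

\begin{proof}
Let $t=\epsilon/C_1$, where $C_1\geq2$ is a universal constant chosen at the end.

\textbf{Values:} For fixed unit vectors $u,w$, the inner product $\ip{\phi(u)}{\phi(w)}$ is an average of $n$ i.i.d.\ variables with mean $\K(u,w)$. Each lies between $0$ and $X^2+Y^2$ for two standard Gaussians $X,Y$, and so has subexponential norm $O(1)$. Take a $t^2$-net of the unit sphere of $T$. For $K$ large enough in terms of $C_1$, outside an event of probability at most
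\[
2(3/t^2)^{2\ell}e^{-c_0t^4n}+2e^{-n/2}\leq4e^{-\epsilon^4n/K},
\]
we have $\ip{\phi(u)}{\phi(w)}=\K(u,w)+O_1(t^2)$ for all pairs in the net, and $W$ has norm at most $3$ on $T$. Then $\phi$ is $3\sqrt2$-Lipschitz on $T$, while $\psi$ is $1$-Lipschitz. Passing to the nearest net points and using homogeneity, we obtain
\begin{equation}\label{values}
\ip{\phi(u)}{\phi(w)}=\K(u,w)+O(t^2\|u\|\|w\|)\qquad\text{for all nonzero }u,w\in T.
\end{equation}

\textbf{Derivatives:} By homogeneity it suffices to consider unit vectors $u,w,h\in T$. On $\{\|z\|\geq1/2\}$, both $\hat z$ and $\theta=\angle(z,w)$ are $O(1)$-Lipschitz functions of $z$, the latter by the triangle inequality for angles. Also $\cos\theta$, $\psi(\cos\theta)$ and $\psi'(\cos\theta)$ are bounded by $1$ and $1$-Lipschitz in $\theta$, by \eqref{derivs}. So \eqref{kernel} shows that $\nabla\K(\cdot,w)$ is $O(1)$-Lipschitz on this set. Taylor's formula and \eqref{values} give
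\[
g(\tau):=\ip{\phi(u+\tau h)}{\phi(w)}=\K(u,w)+\tau\ip h{\nabla\K(u,w)}+O(t^2)\qquad\text{for }|\tau|\leq t.
\]
The entries of $\phi(u+\tau h)$ are convex in $\tau$ and those of $\phi(w)$ are nonnegative. Hence $g$ is convex, and its right derivative at $0$ satisfies
\[
\frac{g(0)-g(-t)}t\leq\ip{D_h\phi(u)}{\phi(w)}\leq\frac{g(t)-g(0)}t.
\]
Both quotients equal $\ip h{\nabla\K(u,w)}+O(t)$, with an implied constant that does not depend on $C_1$. Taking $C_1$ large makes the error at most $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
For $i\leq d$, apply Lemma \ref{convex} to $W_i$ with $T=\R^{n_{i-1}}$. If $K_3\geq K$, layer $i$ fails with probability at most $4e^{-\gamma n_i}$. This uses only the distribution of $W_i$ itself.

For the last layer, condition on the weights. Recall that $n_i$ hyperplanes cut $\R^k$ into at most $\sum_{j\leq k}\binom{n_i}j\leq n_i^{2k}$ open regions. Suppose $F_{i-1}$ agrees with a linear map $\Lambda$ on a closed convex cone. The nonzero rows of $W_i\Lambda$ then divide this cone into at most $n_i^{2k}$ closed convex cones on which $F_i$ is linear. By induction, $\R^k$ is covered by $N\leq(n_1\cdots n_d)^{2k}$ closed convex cones on which $G$ agrees with linear maps $\Lambda_1,\dots,\Lambda_N$.

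Given $x$ and $z$, one of these cones, say the $j$th, contains $x+tz$ for arbitrarily small $t>0$. Being closed, it contains $x$, so $G(x)=\Lambda_jx$ and $D_zG(x)=\Lambda_jz$. Every admissible triple therefore lies in one of the $N^2$ subspaces $\range\Lambda_j+\range\Lambda_{j'}$, each of dimension at most $2k$. Apply Lemma \ref{convex} to $A$ on each of them. For $K_3$ large enough, the last layer fails with probability at most
\[
4\exp\big(4k\log(n_1\cdots n_d)-\epsilon^4m/K\big)\leq4e^{-\gamma m}.
\]
A union bound over the $d+1$ layers proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\paragraph{Remark.} The deterministic Theorem 3 of \cite{HLV} follows as well, because the WDC and RRCP with constant $\epsilon$ imply the KGC with constant $7\epsilon$. Write $W_{+,u}=\diag(Wu>0)W$ and $A_u=\diag(\sgn(Au))A$. The WDC bounds $\|W_{+,u}^\top W_{+,w}-Q_{u,w}\|$ by $\epsilon$ for each $W=W_i$. The RRCP bounds $|\ip{(A_u^\top A_w-\Phi_{u,w})y}{y'}|$ by $7\epsilon\|y\|\|y'\|$ when $u,w$ lie in the range of $G$ and $y,y'$ are differences of points of that range. Here $Q_{u,w}$ and $\Phi_{u,w}$ are the expectations for Gaussian matrices, so $2Q_{u,w}w=\nabla\K_i(u,w)$ for $i\leq d$ and $\Phi_{u,w}w=\nabla\K_{d+1}(u,w)$. For an admissible triple and small $t>0$, the left side of \eqref{KGC} equals
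\[
2\ip h{W_{+,u+th}^\top W_{+,w}\,w}\quad(i\leq d),\qquad\qquad\ip h{A_{u+th}^\top A_w\,w}\quad(i=d+1).
\]
In the second case $u+th=G(x+tz)$, $th=G(x+tz)-G(x)$ and $w=w-G(0)$. So the two conditions apply at the pair $(u+th,w)$, and letting $t\to0^+$ gives \eqref{KGC} with constant $7\epsilon$.

\end{document}
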